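# A single renormalisation group step in one expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brydges and Slade constructed a renormalisation group map for the supersymmetric field theory of the 4-dimensional weakly self-avoiding walk, and proved that its non-perturbative coordinate is of third order and contracts. Their map is a composition of six maps, two of which use a change of variables to move terms from small sets onto blocks. We give a shorter proof of their theorem, with the same norms and estimates, including fermions and observables. We move the counterterms in the opposite direction, from blocks to small sets. This requires only the expansion of a product, and it gives the new coordinate by one formula.

## 1 Introduction and main result

### 1.1 Background

In the papers [I]–[V], Brydges and Slade, with Bauerschmidt in [III], developed a rigorous renormalisation group method for lattice fields. A Gaussian integral is performed one scale at a time, and the integrand is represented by a local polynomial $V$ and a polymer activity $K$. The central result, [V, Theorem 1.11], controls the map $(V,K)\mapsto K_+$ for one step. It underlies the proof of the logarithmic correction for the weakly self-avoiding walk in [2]. Our purpose is to prove it more simply.

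The obstacle is that terms which ought to cancel live on different sets. The local part of $K(X)$ lives on a small set $X$, and the second-order perturbative terms live on pairs of blocks. Their counterterms live on single blocks. In [V], the former are moved onto the blocks. Shrinking a support alters the exclusion between polymers, so this requires a change of variables [V, Proposition 4.1]. It is applied twice, within a chain of six maps, each with its own estimates and proof of analyticity.

Our proof differs in three respects.

1. We split the error on each block into pieces, and label each piece by the small set where it is needed. Enlarging a support is only a regrouping of a finite sum, and $K$ is left untouched. This one splitting handles the extraction of relevant terms, the second-order cancellation, and the summation by parts. There is no change of variables and no intermediate activity.
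2. Cancellations are needed only in terms with one small factor, or with two single-block factors. Everything else is bounded by one count.
3. We prove a single inequality, (2.4), which with Cauchy's estimate gives analyticity and all derivative bounds.

Small sets and extraction go back to Brydges and Yau [8]; see also [10]. The closest antecedent of our formula is in Brydges's lectures [6], with variants in [4, 5, 11, 13]. The map of [6] is also one formula, but it splits $K$ and incorporates the change of variables. For gradient models, [1] instead assigns each small set to a single block. Park [12] extends [V] to other bosonic models, again building the map from several polymer operations. To our knowledge, the outward splitting has not been used before. The second-order calculation and the contraction argument in Section 5 are adapted from [IV], and our use of the mixed norm follows the hierarchical analysis in [3].

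We use no result of [V]. Nor do we use the main results of [IV, Section 2], which [V] imports: stability of the interaction, accuracy of perturbation theory, and the integration and contraction estimates. What we need of these is proved here, from the more basic facts stated in Section 3.

### 1.2 Polymers and forms

The setting is that of [V]. Let $\Lambda=\mathbb Z^4/L^N\mathbb Z^4$. For $0\le i\le N$, let $\mathcal B_i$ be the partition of $\Lambda$ into *blocks* of side $L^i$, and let $\mathcal P_i$ be the set of unions of blocks, or *polymers*. We write $|X|$ for the number of blocks in $X$, and $s(X)=(|X|-16)_+$. Two sets *touch* if their $\ell^\infty$ distance is at most 1, and this defines connectedness.

The *small sets* $\mathcal S_i$ are the nonempty connected polymers with $s(X)=0$. The union of the small sets that meet $X$ is $X^\square$. The smallest polymer of the next scale that contains $X$ is $\overline X$.

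We fix $j<N$, omit the subscript $j$, and write $+$ for $j+1$. Unless another scale is specified, $\beta$ denotes a $j$-block and $B$ a $(j+1)$-block.

The commutative algebra $\mathcal N$ consists of even forms in $\psi,\bar\psi$ whose coefficients are $C^{p_{\mathcal N}}$ functions of $\phi\in\mathbb C^\Lambda$, with $p_{\mathcal N}\ge10$. Observables $\sigma,\bar\sigma$ are adjoined, with $\sigma^2=\bar\sigma^2=0$. They belong to points $\mathsf a,\mathsf b$, and $j_{\mathsf{ab}}=\lfloor\log_L(2|\mathsf a-\mathsf b|)\rfloor$. The projections onto the terms in $1,\sigma,\bar\sigma,\sigma\bar\sigma$ are $\pi_\varnothing,\pi_{\mathsf a},\pi_{\mathsf b},\pi_{\mathsf{ab}}$, and $\pi_*=1-\pi_\varnothing$.

We say that $F\in\mathcal N$ is *attached* to a polymer $X$ if:

- $F$ depends only on the fields in $X^\square$;
- $\pi_{\mathsf a}F=0$ unless $\mathsf a\in X$, and likewise for $\mathsf b$;
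- $\pi_{\mathsf{ab}}F=0$ unless one of $\mathsf a,\mathsf b$ is in $X$ and the other is in $X^\square$.

For large $L$, this forces $\pi_{\mathsf{ab}}F=0$ when $X\in\mathcal S_i$ and $i<j_{\mathsf{ab}}$.

A family of forms is *symmetric* if it is gauge invariant and its $\pi_\varnothing$ part is supersymmetric, vanishes at zero field, and is covariant under the lattice automorphisms that preserve the blocks. The space $\mathcal K_i$ consists of the symmetric families $K(X)$, indexed by nonempty connected $X\in\mathcal P_i$, with $K(X)$ attached to $X$. We extend $K$ to $\mathcal P_i$ by taking the product over components, so $K(\varnothing)=1$.

Let $\Gamma$ be the $(j+1)$th term in the finite-range decomposition $C_1+\dots+C_{N-1}+C_{N,N}$ of $(-\Delta+m^2)^{-1}$. For a fixed small $\delta_0$, we assume $m^2\in[0,\delta_0]$, and also $m^2\ge\delta_0L^{-2(N-1)}$ if $j+1=N$. The map $\theta$ adds a fluctuation field to each field, and $\mathbb E$ integrates the fluctuation fields with covariance $\Gamma$. The bosonic fluctuation field is $\xi$.

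### 1.3 Definition of norms

The norm $\Phi_i(\mathfrak h)$ on test functions is the supremum norm of the function and its lattice derivatives up to a fixed order, with a factor $\mathfrak h^{-1}$ per argument and $L^i$ per derivative. The seminorm $\|F\|_{T_{\phi,i}(\mathfrak h)}$ is the dual norm of the Taylor expansion of $F$ at $\phi$, with a factor $\mathfrak h_\sigma$ per observable [I, Section 3].

The local norm $\|\phi\|_{\Phi_i(Y,\mathfrak h)}$ is the infimum of $\|\phi-f\|_{\Phi_i(\mathfrak h)}$ over $f$ that vanish on $Y$. Allowing $f$ to be affine on $Y$ gives $\tilde\Phi_i(Y,\mathfrak h)$ for $i<N$. We put $\tilde\Phi_N=\Phi_N$.

Fix $\tilde g,\tilde g_+>0$ with $\frac12\le\tilde g/\tilde g_+\le2$. With $\ell_0=\ell_0(L)$ large and $k_0$ a small constant, let
$$
\ell_i=\ell_0L^{-i},\quad h_i=k_0\tilde g_i^{-1/4}L^{-i},\quad
\ell_{\sigma,i}=\tilde g_iL^{i\wedge j_{\mathsf{ab}}}2^{(i-j_{\mathsf{ab}})_+},\quad
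h_{\sigma,i}=\tilde g_i^{-3/4}\ell_{\sigma,i}.
\tag{1.1}
$$
With $B_x$ the $i$-block that contains $x$, the regulators are
$$
G_i(X,\phi)=\exp\Big(L^{-4i}\sum_{x\in X}\|\phi\|^2_{\Phi_i(B_x^\square,\ell_i)}\Big),\quad
\tilde G_i(X,\phi)=\exp\Big(\tfrac12L^{-4i}\sum_{x\in X}\|\phi\|^2_{\tilde\Phi_i(B_x^\square,\ell_i)}\Big).
\tag{1.2}
$$
Thus $\tilde G_i\le G_i^{1/2}$. Let $\chi_i=\Omega^{-(i-j_\Omega)_+}$, where $\Omega>1$ is fixed and $j_\Omega$ is the mass scale of [IV], and set
$$
\epsilon_i(\ell)=\chi_i^{1/2}\tilde g_i,\qquad \epsilon_i(h)=\chi_i^{1/2}\tilde g_i^{1/4}.
\tag{1.3}
$$

As in [V, Section 1.7.3], fix $a$ with $0<4a<2^{-4}$ and define
$$
\|K\|_{\mathcal W_i}=\sup_{X\text{ connected},\,\phi}\max\left\{
\frac{\|K(X)\|_{T_{\phi,i}(\ell_i)}}{\epsilon_i(\ell)^{as(X)}G_i(X,\phi)},\
\frac{\tilde g_i^{9/4}\|K(X)\|_{T_{\phi,i}(h_i)}}{\epsilon_i(h)^{4as(X)}\tilde G_i(X,\phi)}\right\}.
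\tag{1.4}
$$
The space $\mathcal W_i$ consists of the $K\in\mathcal K_i$ of finite norm for which both ratios tend to zero as $\max_X|\phi|\to\infty$. It is a closed subspace of a finite product of weighted $C^{p_{\mathcal N}}$ spaces, so it is complete. At scale $N$, [V] keeps only the first ratio, with $G_N^{10}$ in place of $G_N$. Our norm dominates that one.

### 1.4 Perturbative and non-perturbative coordinates

Let $\tau=\phi\bar\phi+\psi\bar\psi$. Let $\tau_{\nabla\nabla}=\frac12\sum_e(\nabla^e\phi\nabla^e\bar\phi+\nabla^e\psi\nabla^e\bar\psi)$, summed over the eight unit vectors. By the lattice product rule, the monomial $\tau_\Delta$ of [V] equals $\tau_{\nabla\nabla}-\frac12\Delta\tau$. The space $\mathcal Q$ consists of the polynomials
$$
V=g\tau^2+\nu\tau+z\tau_\Delta+y\tau_{\nabla\nabla}
-\lambda^{\mathsf a}1_{\mathsf a}\sigma\bar\phi-\lambda^{\mathsf b}1_{\mathsf b}\bar\sigma\phi
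-\tfrac12(q^{\mathsf a}1_{\mathsf a}+q^{\mathsf b}1_{\mathsf b})\sigma\bar\sigma
\tag{1.5}
$$
with complex coefficients. With $\lambda$ and $q$ ranging over both superscripts, its norm is
$$
\|V\|_{\mathcal Q}=\max\{|g|,|z|,|y|,L^{2j}|\nu|,\ell\ell_\sigma|\lambda|,\ell_\sigma^2|q|\}.
\tag{1.6}
$$
The subspace with $y=q=0$ is $\mathcal Q^{(0)}$. We write $V(Y)=\sum_{x\in Y}V_x$, and similarly for other functions of a site.

Perturbation theory [III; IV, Section 1.1] supplies explicit polynomials $W_i(V,x)$ and $P(V)\in\mathcal Q$, both quadratic in $V$. For an $i$-block $B$, let $I_i(V,B)=e^{-V(B)}(1+W_i(V,B))$. Writing $I^X$ for the product over the blocks of $X$, set
$$
(I\circ K)(\Lambda)=\sum_{X\in\mathcal P_i}I^{\Lambda\setminus X}K(X).
\tag{1.7}
$$

With $\mathbb E(F;F')=\mathbb E(FF')-\mathbb EF\,\mathbb EF'$, define
$$
\begin{aligned}
\operatorname{Cov}(Y,Y')&=\mathbb E(\theta V(Y);\theta V(Y')),\\
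\operatorname{Cov}_\pi(Y,Y')&=\mathbb E(\theta V(Y);\theta\pi_\varnothing V(Y'))+\mathbb E(\theta\pi_*V(Y);\theta V(Y')).
\end{aligned}
\tag{1.8}
$$
The symmetric part of $\operatorname{Cov}_\pi$ is $\operatorname{Cov}$. The perturbative map and the recursion for $W$ are [IV, Sections 1.1.4–1.1.5]
$$
V_{\rm pt}(V)=\mathbb E\theta V-P(V),\qquad
W_+(\mathbb E\theta V,Y)=\mathbb E\theta W(V,Y)-P(V,Y)+\tfrac12\operatorname{Cov}_\pi(Y,\Lambda).
\tag{1.9}
$$

Let $V\in\mathcal Q^{(0)}$, $K\in\mathcal K$ and $I=I_j(V)$. The operator $\operatorname{Loc}_X$ of [II] produces a local polynomial summed over $X$. For $X\in\mathcal S$, define the local polynomial $Q_X$, and then $Q$, by
$$
Q_X(X)=\operatorname{Loc}_X\big(I^{-X}K(X)\big),\qquad Q(Y)=\sum_{X\in\mathcal S}Q_X(X\cap Y).
\tag{1.10}
$$
Since $\operatorname{Loc}$ preserves the symmetries and the constant term, $Q$ is symmetric. Hence $Q\in\mathcal Q$ [III, Sections 3.2–3.3].

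Let $\hat y$ be the coefficient of $\tau_{\nabla\nabla}$ in $V_{\rm pt}(V-Q)$. Replacing that monomial by $\tau_\Delta$ gives
$$
V_*=\mathbb E\theta V-\mathbb E\theta Q-P(V-Q)-\tfrac12\hat y\,\Delta\tau.
\tag{1.11}
$$
Put $v=-\pi_{\mathsf{ab}}V_*$. The flow of coupling constants of [V, Section 1.8.2] is $V_+=V_*+v\in\mathcal Q^{(0)}$ and $\delta q_+\sigma\bar\sigma=v(\Lambda)$. We write $I_+=I_{j+1}(V_+)$ and $I_*=I_{j+1}(V_*)$. Since $W_+$ does not involve $q$, we have $I_*(B)=e^{v(B)}I_+(B)$.

### 1.5 Main result

Let $\mathcal D\subset\mathcal Q^{(0)}$ be given by
$$
C_{\mathcal D}^{-1}\tilde g<\operatorname{Re}g<C_{\mathcal D}\tilde g,\quad
|\operatorname{Im}g|<\tfrac1{10}\operatorname{Re}g,\quad
L^{2j}|\nu|,|z|\le C_{\mathcal D}\tilde g,\quad |\lambda|\le C_{\mathcal D}.
$$

**Theorem 1.1** ([V, Theorem 1.11]). *Fix $a$ as above, $R>0$ and $C_{\mathcal D}>1$, and let $L$ be sufficiently large. There exist $\delta>0$, $\kappa=O(L^{-1})$, and constants $M=M(p,q,L)$ independent of $R$, such that the following holds for all $j<N$, all $\tilde g<\delta$, and all $m^2$ as above. There is an analytic map*
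$$
K_+:\mathcal D\times\{K\in\mathcal W:\|K\|_{\mathcal W}<R\chi^{3/2}\tilde g^3\}\to\mathcal W_+
$$
*such that*
$$
\mathbb E\theta(I\circ K)(\Lambda)=e^{\delta q_+\sigma\bar\sigma}(I_+\circ K_+)(\Lambda),
\tag{1.12}
$$
*and its derivatives, as multilinear maps into $\mathcal W_+$, satisfy*
$$
\|D_V^pD_K^qK_+\|\le
\begin{cases}
\kappa & p=0,\ q=1,\\
M\chi_+^{3/2}\tilde g_+^{3-p} & p\ge0,\ q=0,\\
M\tilde g_+^{-p}\big(\chi_+^{1/2}\tilde g_+^{5/2}\big)^{1-q} & p\ge0,\ q\ge1.
\end{cases}
\tag{1.13}
$$

**Remark 1.2.** Both proofs rest on (1.9). At two exceptional steps, the explicit conventions of [III, IV] need a correction for (1.9) to hold, and we adopt it.

- If $j+1=N$, then $\mathbb E\theta V$ must be computed with the covariance $C_{N,N}$ being integrated. In [IV, Section 1.1.5] it is computed with $C_N$.
- If $j+1=j_{\mathsf{ab}}$, the range of $\operatorname{Loc}$ changes between $W$ and $W_+$. Then (1.9) requires $\lambda_{\rm pt}=\lambda(1+\nu\sum_{i\le j}\sum_xC_{i;0,x})$ in place of $\lambda_{\rm pt}=\lambda$.

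Some correction is unavoidable. Otherwise, at $K=0$, the forms $\mathbb E\theta I^\Lambda$ and $e^{\delta q_+\sigma\bar\sigma}I_+^\Lambda$ differ at first or second order in $\tilde g$, respectively, and no $K_+(V,0)$ can be of third order.

Continuity in the mass and the extension to $\mathbb Z^4$ are separate theorems of [V], which we do not treat.

## 2 Reduction to a key theorem

Constants $c,C$ are independent of $L$, whereas $C_L$ and $O_L$ may depend on it. None depends on $R,j,N,m^2$ or $\tilde g$. We take $L$ large and then $\tilde g$ small, and $o(1)$ refers to $\tilde g\to0$ with $L$ fixed.

We treat two cases together:
$$
\begin{array}{c|ccccc}
\mathfrak h&\mathcal G&\epsilon&\alpha&k&\text{admissible }\phi\\ \hline
\ell&G&\epsilon(\ell)&a&\|K\|_{\mathcal W}&\phi=0\\
h&\tilde G&\epsilon(h)&4a&\tilde g^{-9/4}\|K\|_{\mathcal W}&\text{all }\phi
\end{array}
$$
In both, for connected $X$ and every $\phi$,
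$$
\|K(X)\|_{T_\phi(\mathfrak h)}\le k\,\epsilon^{\alpha s(X)}\mathcal G(X,\phi).
\tag{2.1}
$$
For $U\in\mathcal P_+$, let
$$
\|F\|_U=\|F\|_{U,\mathfrak h}=\sup_{\phi\text{ admissible}}\|F\|_{T_{\phi,+}(\mathfrak h_+)}/\tilde G_+(U,\phi).
\tag{2.2}
$$

Let $\mathcal D'$ be the open neighbourhood of $\mathcal D$ in $\mathcal Q^{(0)}$ of radius $\tilde g/(20C_{\mathcal D})$, and let $r=\chi^{1/2}\tilde g^{5/2}$. From now on, $V\in\mathcal D'$ and $\|K\|_{\mathcal W}<r$. In particular, $k\le\epsilon$ in both cases.

**Theorem 2.1.** *On this domain there is a map $(V,K)\mapsto K_+\in\mathcal K_+$ that satisfies (1.12) and has the following properties for connected $U\in\mathcal P_+$.*

*(i) In both cases,*
$$
\|K_+(U)\|_U\le\big(C_L\epsilon^3+CL^{-1}k\big)\epsilon_+^{\alpha s(U)}.
\tag{2.3}
$$

*(ii) In case $h$, the ratio in (2.2) for $F=K_+(U)$ tends to zero as $\max_U|\phi|\to\infty$.*

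*(iii) $K_+(U)$ depends only on the fields in the union $U'$ of the blocks that touch $U$. Its Taylor coefficients at each $\phi$ are holomorphic along complex lines in $(V,K)$.*

*Proof of Theorem 1.1.* Take near-optimal extensions of $\phi$ from the sets $B^\square$, $B\subset U$, and glue them with a partition of unity that is smooth at scale $L^{j+1}$. This gives
$$
\|\phi\|_{\Phi_+(U',\ell_+)}\le C\max_{B\subset U}\|\phi\|_{\Phi_+(B^\square,\ell_+)}.
$$
Hence $(1+\|\phi\|_{\Phi_+(U',\ell_+)})^{10}\le CG_+(U,\phi)^{1/2}$. The Taylor estimate (3.2) below and $\tilde G_+\le G_+^{1/2}$ now give
$$
\|K_+(U)\|_{T_{\phi,+}(\ell_+)}\le CG_+(U,\phi)\big(\|K_+(U)\|_{U,\ell}+C_L\tilde g^{5/2}\|K_+(U)\|_{U,h}\big).
$$
We have $C_L\tilde g^{5/2}\le\tilde g^{9/4}$, $\epsilon_+(h)^4\le\epsilon_+(\ell)$ and $\tilde g^{9/4}\epsilon(h)^3=\epsilon(\ell)^3$. Therefore (2.3) implies
$$
\|K_+\|_{\mathcal W_+}\le C_L\chi^{3/2}\tilde g^3+CL^{-1}\|K\|_{\mathcal W}.
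\tag{2.4}
$$
The second ratio in (1.4) vanishes at infinity by (ii). So does the first, which is at most a multiple of the second. Thus $K_+\in\mathcal W_+$.

The norm of $\mathcal W_+$ is a supremum over linear functionals, each of which is holomorphic along lines by (iii). Cauchy's estimate and (2.4) bound their second derivatives uniformly, so the difference quotients of $K_+$ converge in norm. A bounded map that is holomorphic along lines is analytic [9].

Now let $V\in\mathcal D$ and $\|K\|_{\mathcal W}<R\chi^{3/2}\tilde g^3\le r/2$, with $L\ge R$. For this $K$, (2.4) is at most $C_L\chi^{3/2}\tilde g^3$ throughout $\mathcal D'$. Cauchy's estimate in $V$ gives the second line of (1.13).

On the whole ball of radius $r$, (2.4) is at most $CL^{-1}r$. Cauchy's estimate in both variables gives $\|D_V^pD_K^qK_+\|\le C_{p,q}L^{-1}\tilde g^{-p}r^{1-q}$. This gives the other two lines, since $\tilde g_+,\chi_+$ are comparable to $\tilde g,\chi$. ∎

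## 3 Preliminaries to the proof of Theorem 2.1

We state here the estimates quoted from [I]–[IV].

### 3.1 Norms

By [I, Propositions 3.7, 3.10, 3.11], the $T_\phi$ seminorms are submultiplicative, so that $\|e^F\|\le e^{\|F\|}$, and they have the following properties. Let $F$ depend only on the fields in $Y$. If $F$ is a polynomial of degree $n\le10$, then
$$
\|F\|_{T_\phi}\le\|F\|_{T_0}(1+\|\phi\|_{\Phi(Y)})^n.
\tag{3.1}
$$
Let primes refer to a scale $i'\ge i$ and a parameter $\mathfrak h'\le\mathfrak h$, and let $\mu=\max\{1,\mathfrak h'_\sigma/\mathfrak h_\sigma\}^2$. For general $F$, we have $\|F\|_{T'_\phi}\le\mu\|F\|_{T_\phi}$ and
$$
\|F\|_{T'_\phi}\le(1+\|\phi\|_{\Phi'(Y)})^{10}\Big(\|F\|_{T'_0}+2\mu(\mathfrak h'/\mathfrak h)^{10}\sup_{0\le t\le1}\|F\|_{T_{t\phi}}\Big).
\tag{3.2}
$$

### 3.2 Expectation

For $j+1<N$, the expectation factorises over forms whose fluctuation fields are at distance at least $\frac12L^{j+1}$ [I, Proposition 2.7].

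Let $\|F\|_{\phi,\xi}$ be the scale-$(j+1)$ seminorm on forms in both sets of fields. Its parameter is $\mathfrak h_+$ for the original fields and $\hat\ell=\chi_+^{1/2}\ell_+$ for the fluctuation fields. It is submultiplicative and obeys (3.1).

The choice of $\ell_0$ in [IV, Section 1.3] makes the $\Phi_+(\ell_+)$ norm of $\Gamma$, with four additional derivatives, at most the minimum of $\chi_+$ and a small constant. Then [I, Propositions 3.12, 3.19, 3.20] give
$$
\|\theta F\|_{\phi,\xi}\le\|F\|_{T_{\phi+\xi,+}(2\mathfrak h_+)},\qquad
\|\mathbb EF\|_{T_{\phi,+}(\mathfrak h_+)}\le\mathbb E\|F\|_{\phi,\xi},
\tag{3.3}
$$
$$
\mathbb EG(X,\xi)^2\le2^{|X|},\qquad
\mathbb EG_+(U,\xi)^{2c_0/\chi_+}\le2^{|U|},
\tag{3.4}
$$
for $X\in\mathcal P$ and $U\in\mathcal P_+$, with $c_0>0$ independent of $L$.

### 3.3 Localisation

The range of $\operatorname{Loc}$ consists of local polynomials of dimension at most $d_+$, where each field and each derivative counts 1. In the bulk, $d_+=4$. On the $\sigma$ and $\bar\sigma$ terms, $d_+=1$ if $j<j_{\mathsf{ab}}$. In all other cases $d_+=0$.

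Let $F$ be attached to $X\in\mathcal S$, and write $\operatorname{Loc}_XF=V_F(X)$. By [II, Propositions 1.11, 1.12, 1.18], for polymers $Y\subset X$,
$$
\|V_F(Y)\|_{T_0(\mathfrak h)}\le C\|F\|_{T_0(\mathfrak h)},
\tag{3.5}
$$
and each of the four components of $(1-\operatorname{Loc}_X)F$ gains a factor $CL^{-d_+-1}$ on passing from $T_0(\mathfrak h)$ to $T_{0,+}(2\mathfrak h_+)$. The ratio $\mathfrak h_{\sigma,+}/\mathfrak h_\sigma$ is at most $2L$ for $j<j_{\mathsf{ab}}$ and at most 4 otherwise. Including it gives
$$
\|(1-\operatorname{Loc}_X)F\|_{T_{0,+}(2\mathfrak h_+)}\le C\gamma(X)\|F\|_{T_0(\mathfrak h)},\qquad
\gamma(X)=L^{-5}+L^{-1}1_{X\cap\{\mathsf a,\mathsf b\}\ne\varnothing}.
\tag{3.6}
$$

### 3.4 The polynomials $W$ and $P$

Give each field *weight* 1 and each observable weight 3. For $V\in\mathcal Q$ and an $i$-block $B$, the polynomial $W_i(V,B)$ has weight at most 6, does not involve $q$, is symmetric and attached to $B$, and depends only on the blocks that touch $B$. The same holds for $P(V,B)$ with $B\in\mathcal B_+$. For $i=j,j+1$,
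$$
\|W_i(V,B)\|_{T_{0,i}(\ell_i)}+\|P(V)\|_{\mathcal Q}\le C_L\chi\|V\|_{\mathcal Q}^2.
\tag{3.7}
$$
This is the case $\mathfrak h=\ell$ of [IV, Proposition 4.1], written homogeneously. The bound on $P$ also follows from (1.9) and the bound on $W$, so Remark 1.2 does not affect it.

We have $\max_\beta\|V(\beta)\|_{T_0(\ell)}\le C_L\|V\|_{\mathcal Q}$. Conversely, this maximum bounds the entries of (1.6) for $g,z,y,\nu,\lambda$, up to a factor $C_L$ [IV, Section 3].

### 3.5 Large fields

If $|\operatorname{Im}g|\le\frac12\operatorname{Re}g$, then for every $A>0$ [I, Proposition 3.9],
$$
\|e^{-g\tau_x^2}\|_{T_\phi(\mathfrak h)}\le\exp\big(|g|\mathfrak h^4(C_A-A|\phi_x/\mathfrak h|^2)\big).
\tag{3.8}
$$

Let $B\in\mathcal B_i$ with $i\ge1$, and let $X\in\mathcal S_{i-1}\cup\{\varnothing\}$. An affine function is controlled by its mean square on $B\setminus X$, and so [IV, Appendix A]
$$
\|\phi\|^2_{\Phi_i(B^\square,\mathfrak h)}\le CL^{-4i}\sum_{x\in B\setminus X}|\phi_x/\mathfrak h|^2+C\|\phi\|^2_{\tilde\Phi_i(B^\square,\mathfrak h)}.
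\tag{3.9}
$$
For $i=N$ this is trivial.

Finally, Taylor's theorem on $\beta^\square$ gives $\|\phi\|_{\tilde\Phi(\beta^\square,\ell)}\le CL^{-3}\|\phi\|_{\tilde\Phi_+(B^\square,\ell_+)}$ for $\beta\subset B$, also when $j+1=N$ [II, Section 3]. Hence, as in [IV, Lemma 1.2],
$$
\tilde G(X,\phi)^4\le\tilde G_+(X,\phi).
\tag{3.10}
$$

## 4 Construction of $K_+$

For distinct blocks $B,B'$, let $\partial\tau(B,B')$ be the sum of $\tau_{x'}-\tau_x$ over nearest neighbours $x\in B$, $x'\in B'$. It is antisymmetric, and its sum over $B'$ is $\Delta\tau(B)$.

For $B\subset S\in\mathcal S_+$, the counterterm that $B$ sends to $S$ is
$$
J(B,S)=\sum_{X\in\mathcal S:\,\overline X=S}\mathbb E\theta Q_X(X\cap B)
+\tfrac12 1_{|S|=2}\big[\operatorname{Cov}_\pi(B,S\setminus B)+\hat y\,\partial\tau(B,S\setminus B)\big].
\tag{4.1}
$$
The closure of a small set is small, by Lemma A.1, and $\operatorname{Cov}_\pi(B,B')=0$ unless $B$ and $B'$ touch. The two partial sums of $J$ are therefore
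$$
\sum_{S\supset B}J(B,S)=\mathbb E\theta Q(B)+\tfrac12\operatorname{Cov}_\pi(B,\Lambda\setminus B)+\tfrac12\hat y\,\Delta\tau(B),
\tag{4.2}
$$
$$
\sum_{B\subset S}J(B,S)=\sum_{X\in\mathcal S:\,\overline X=S}\mathbb E\theta Q_X(X)+1_{|S|=2}\operatorname{Cov}(B_1,B_2),
\tag{4.3}
$$
where $S=B_1\cup B_2$ in the last term. We will see that (4.2) accounts for the error on the block $B$, while (4.3) is what must be subtracted on the set $S$.

Set $\delta I(B,S)=-I_*(B)J(B,S)$ for $S\ne B$, and define $\delta I(B,B)$ by
$$
\theta I^B=I_*(B)+\sum_{S\in\mathcal S_+:\,S\supset B}\delta I(B,S).
\tag{4.4}
$$

**Definition 4.1.** A *configuration* consists of a polymer $X\in\mathcal P$, a polymer $Y\in\mathcal P_+$ disjoint from $\overline X$, and a set $S_B\in\mathcal S_+$ containing $B$ for each $B\subset Y$. Its *support* is $\overline X\cup\bigcup_BS_B$. The sets $S_B$ may overlap each other and $\overline X$. Summing over the configurations with support $U$, we define
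$$
K_+(U)=e^{-v(U)}\sum I_*^{U\setminus(\overline X\cup Y)}\,
\mathbb E\Big[\theta\big(I^{\overline X\setminus X}K(X)\big)\prod_{B\subset Y}\delta I(B,S_B)\Big].
\tag{4.5}
$$

The integrals converge by the bounds in Section 6.

**Proposition 4.2.** *The function $K_+$ satisfies (1.12) and belongs to $\mathcal K_+$, and $K_+(U)$ depends only on the fields in $U'$.*

*Proof.* Write
$$
\theta(I\circ K)(\Lambda)=\sum_{X\in\mathcal P}\theta\big(I^{\overline X\setminus X}K(X)\big)\prod_{B\not\subset\overline X}\theta I^B.
$$
Insert (4.4), expand the product, and group the terms by support. Since $I_*$ contains no fluctuation field, the expectation is $\sum_UI_*^{\Lambda\setminus U}e^{v(U)}K_+(U)$. This equals $e^{v(\Lambda)}(I_+\circ K_+)(\Lambda)$, which proves (1.12).

Suppose $U=U_1\cup U_2$, where $U_1,U_2$ do not touch. Each $S_B$ is connected, so a configuration with support $U$ is a pair of configurations with supports $U_1,U_2$, and the integrand factorises. The fluctuation fields in the two factors are at distance at least $L^{j+1}-32L^j\ge\frac12L^{j+1}$. Hence $K_+(U)=K_+(U_1)K_+(U_2)$.

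Attachment is preserved by sums, by $\mathbb E\theta$, by enlarging the polymer, and by products on taking unions. The forms $V_*(B)$, $I_*(B)$ and $J(B,S)$ are attached to $B$. For the covariance term, this holds because $\operatorname{Cov}_\pi(B,B')$ contains an observable only if $V(B)$ supplies one. Thus $K_+(U)$ is attached to $U$. Each factor in (4.5) depends only on $U'$.

Gauge invariance and Euclidean covariance are inherited from the factors. Let $\mathsf Q$ and $\mathsf Q'$ generate supersymmetry for the original and fluctuation fields. Then $\theta\mathsf Q=(\mathsf Q+\mathsf Q')\theta$, and $\mathbb E\mathsf Q'=0$ [7, Section 6]. So $\mathbb E\theta$ preserves supersymmetry, and $\pi_\varnothing K_+$ is supersymmetric.

The expectation of a supersymmetric form is its value at zero field, by the localisation theorem [3, Chapter 11]. In the bulk at zero field, $I=I_*=1$ and $K=J=0$, so $\delta I=0$. For $U\ne\varnothing$, every term of (4.5) has a factor $K$ or $\delta I$. Hence $\pi_\varnothing K_+(U)$ vanishes at zero field. ∎

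## 5 Estimates on blocks and small sets

### 5.1 Integration, polynomials and stability

For admissible $\phi$, let
$$
\rho_B=1+\|\phi\|_{\Phi_+(B^\square,\mathfrak h_+)}+\|\xi\|_{\Phi_+(B^\square,\hat\ell)},\qquad
w(U)=\tilde G_+(U,\phi)^{1/2}G_+(U,\xi)^{c_0/\chi_+}.
$$
For $X\in\mathcal P$ with $X\subset U$, the inequality $\|\phi+\xi\|^2\le2\|\phi\|^2+2\|\xi\|^2$ and (3.10) give
$$
\mathcal G(X,\phi+\xi)w(U)\le\tilde G_+(U,\phi)\,G(X,\xi)\,G_+(U,\xi)^{c_0/\chi_+}.
\tag{5.1}
$$
In case $\ell$ this is an equality, since $\phi=0$. By (3.3), (3.4) and the Cauchy–Schwarz inequality,
$$
\|F\|_{\phi,\xi}\le u\,\mathcal G(X,\phi+\xi)w(U)\quad\Longrightarrow\quad\|\mathbb EF\|_U\le2^{|X|+|U|}u.
\tag{5.2}
$$

The *size* of a polynomial is its seminorm $\|\cdot\|_{0,0}$. For polynomials of degree at most 10 in the fields in $B^\square$, applying $\theta$ or $\mathbb E$ multiplies the size by at most $C$, by (3.1), (3.3) and (3.4). Let $\zeta(B)=\theta V(B)-\mathbb E\theta V(B)$.

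**Lemma 5.1.** *For $X\in\mathcal S$ and touching blocks $B,B'$, the following bounds on sizes hold.*

1. *$\zeta(B)$ is $O_L(\epsilon)$.*
2. *$W(V,\beta)$, $W_+(V_*,B)$ and $\operatorname{Cov}_\pi(B,B')$ are $O_L(\epsilon^2)$.*
3. *$Q_X(X\cap B)$ and $\operatorname{Loc}_XK(X)$ are $O_L(k)$. In case $h$ they are $O_L(\tilde g^{3/4}k)$.*
4. *$(V_*-\mathbb E\theta V)(B)$, $v(B)$ and $\hat y\,\partial\tau(B,B')$ are $O_L(\epsilon^2+k)$.*
5. *$P(V-Q,B)-P(V,B)$ and $W_+(V_*,B)-W_+(\mathbb E\theta V,B)$ are $O_L(\epsilon^3+\epsilon k)$.*

*Proof.* The monomials of $V$, summed over $B$, have size $O_L(\tilde g)$ in case $\ell$ and $O_L(1)$ in case $h$. Each term of $\theta V-V$ contains a fluctuation field, and so gains a factor $\hat\ell/\mathfrak h_+$. This proves item 1, and with it the bound on $\operatorname{Cov}_\pi$.

For the other claims, take case $\ell$ first. We have $\|V\|_{\mathcal Q}=O_L(\tilde g)$ and $k\le\tilde g^2$. By (3.7), $I(\beta)=1+O_L(\tilde g)$ in $T_0(\ell)$, so the same is true of $I^{-X}$. Item 3 follows from (3.5).

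Item 4 follows from (1.11) and (3.7). Here $\partial\tau(B,B')$ has size $O_L(1)$, since it has at most $L^{3(j+1)}$ terms of size $O(L^{-j-1}\ell_+^2)$. Items 2 and 5 follow from (3.7) and its polarisation.

By (1.1), passing from $\ell$ to $h$ multiplies the size of a polynomial of weight at most 6 by at most $C_L\tilde g^{-3/2}$. All the polynomials just considered have such a weight. Case $h$ follows, because $\tilde g^{-3/2}\epsilon(\ell)^2=\epsilon(h)^2$ and $\tilde g^{-3/2}k(\ell)=\tilde g^{3/4}k(h)$. ∎

**Lemma 5.2.** *There is $c_1\in(0,c_0)$, independent of $L$, such that for $X\in\mathcal S\cup\{\varnothing\}$, $t\in[0,1]$ and admissible $\phi$,*
$$
\big\|e^{-(1-t)V_*(B\setminus X)-t\theta V(B\setminus X)}\big\|_{\phi,\xi}\le Ce^{-c_1\rho_B^2}w(B).
\tag{5.3}
$$
*Also, $\|I(\beta)\|_{T_\phi(\mathfrak h)}/\mathcal G(\beta,\phi)\le C$ for all $\phi$. In case $h$, this ratio tends to zero as $\max_\beta|\phi|\to\infty$.*

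*Proof.* Let $V'$ be $V$ or $V_*$, and let $i\in\{j,j+1\}$. We have $\mathbb E\theta V=V+2g\Gamma_{0,0}\tau$. So by Lemma 5.1 the coefficients of $V'$ obey
$$
|\operatorname{Im}g|\le\tfrac12\operatorname{Re}g,\quad c\le|g|h_i^4L^{4i}\le C,\quad
(|\nu|+|z|L^{-2i})h_i^2L^{4i}=o(1),\quad y=0.
$$
Since $\Delta$ annihilates affine functions, $|\Delta\phi_x|\le CL^{-2i}h_i\|\phi\|_{\tilde\Phi_i(B_x^\square,h_i)}$. Apply (3.8) to the quartic term and $\|e^F\|\le e^{\|F\|}$ to the quadratic terms. This gives
$$
\|e^{-t\pi_\varnothing V'_x}\|_{T_{\phi,i}(2h_i)}\le
\exp\Big(tL^{-4i}\big(C-|\phi_x/h_i|^2+\|\phi\|^2_{\tilde\Phi_i(B_x^\square,h_i)}\big)\Big).
\tag{5.4}
$$
By monotonicity, the same bound holds for the $T_{\phi,i}(2\ell_i)$ seminorm.

Multiply (5.4) over $x\in B\setminus X$, and use (3.3), (3.9) and $|\phi_x+\xi_x|^2\ge\frac12|\phi_x|^2-|\xi_x|^2$. The bulk factor on the left of (5.3) is at most
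$$
C\exp\big(-c\|\phi\|_\Phi^2+C\|\phi\|_{\tilde\Phi}^2+C\|\xi\|_\Phi^2\big),
$$
with norms on $B^\square$ at scale $j+1$ and parameter $h_+$. Since $\ell_+/h_+=o(1)$, the two positive terms are at most $\frac12\log w(B)$. The remaining factor $w(B)^{1/2}$ supplies Gaussian decay in $\|\xi\|_{\Phi_+(B^\square,\hat\ell)}$. This proves (5.3) for the bulk.

The observable terms are nilpotent. Their exponential is a polynomial of degree at most 2 and of size at most $C$, so it is absorbed by decreasing $c_1$.

For $j\ge1$, the same argument bounds $\|e^{-V(\beta)}\|_{T_\phi(h)}$ by $Ce^{-c\|\phi\|^2_{\Phi(\beta^\square,h)}}\tilde G(\beta,\phi)$. The factor $1+W$ has seminorm at most $2(1+\|\phi\|_{\Phi(\beta^\square,\mathfrak h)})^6$. It is absorbed by the Gaussian decay in case $h$ and by $G^{1/2}$ in case $\ell$. For $j=0$, the block is one site and $W=0$, so (5.4) suffices. ∎

We write $F=O_U(u)$ if, for some $n=n(L)$, all admissible $\phi$ and all $\xi$,
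$$
\|F\|_{\phi,\xi}\le C_Lu\prod_{B\subset U}\rho_B^ne^{-c_1\rho_B^2}w(B).
$$
Such bounds multiply over disjoint sets. By (3.1), multiplication by one of the polynomials above multiplies $u$ by its size. For small $U$, (5.2) shows that $F=O_U(u)$ implies $\|\mathbb EF\|_U=O_L(u)$. By Lemma 5.2, $I_*(B)=O_B(1)$.

### 5.2 The second-order cancellation

For forms attached to a small set $U$, write $F\approx F'$ if $\|F-F'\|_U=O_L(\epsilon^3+\epsilon k)$.

**Lemma 5.3.** *For $B\subset S\in\mathcal S_+$ and touching blocks $B_1\ne B_2$,*
$$
\delta I(B,S)=O_B(\epsilon^{|S|}+k),
\tag{5.5}
$$
$$
\mathbb E\,\delta I(B,S)\approx-I_*(B)J(B,S),
\tag{5.6}
$$
$$
\mathbb E\big[\delta I(B_1,B_1)\,\delta I(B_2,B_2)\big]\approx I_*^{B_1\cup B_2}\operatorname{Cov}(B_1,B_2).
\tag{5.7}
$$

*Proof.* By Lemma 5.1, $J(B,S)$ has size $O_L(k+\epsilon^21_{|S|=2})$. This settles (5.5) for $S\ne B$, where (5.6) is an equality.

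Let $A=\theta V(B)-V_*(B)=\zeta(B)+\mathbb EA$. Then $A$ has size $O_L(\epsilon)$, and $\mathbb EA$ has size $O_L(\epsilon^2+k)$. By Taylor's formula,
$$
e^{-\theta V(B)}=e^{-V_*(B)}\big(1-A+\tfrac12A^2\big)-\tfrac12\int_0^1(1-t)^2e^{-V_*(B)-tA}A^3\,dt.
$$
The integral is $O_B(\epsilon^3)$, by (5.3). Multiply by $\prod_{\beta\subset B}(1+\theta W(V,\beta))$ and subtract $I_*(B)$. Since $e^{-V_*(B)}=I_*(B)+O_B(\epsilon^2)$, we obtain
$$
\theta I^B-I_*(B)=I_*(B)\big[-A+\tfrac12A^2+\theta W(V,B)-W_+(V_*,B)\big]+O_B(\epsilon^3).
\tag{5.8}
$$
With (4.4), this gives $\delta I(B,B)=-I_*(B)\zeta(B)+O_B(\epsilon^2+k)$. Both (5.7) and the case $S=B$ of (5.5) follow.

It remains to integrate the bracket in (5.8). By (1.11), (1.9) and Lemma 5.1, the following hold up to polynomials of size $O_L(\epsilon^3+\epsilon k)$:
$$
\begin{aligned}
-\mathbb EA&=-\mathbb E\theta Q(B)-P(V,B)-\tfrac12\hat y\,\Delta\tau(B),\\
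\tfrac12\mathbb EA^2&=\tfrac12\operatorname{Cov}_\pi(B,B),\\
\mathbb E\theta W(V,B)-W_+(V_*,B)&=P(V,B)-\tfrac12\operatorname{Cov}_\pi(B,\Lambda).
\end{aligned}
$$
By (4.2), the right-hand sides add up to $-\sum_{S\supset B}J(B,S)$. Now (4.4) gives (5.6) for $S=B$. ∎

### 5.3 The contraction

**Lemma 5.4.** *For $X\in\mathcal S$ and $U=\overline X$,*
$$
\big\|\mathbb E\theta\big(I^{U\setminus X}K(X)\big)-I_*^U\,\mathbb E\theta Q_X(X)\big\|_U\le C\gamma(X)k.
$$

*Proof.* Let $F=(1-\operatorname{Loc}_X)K(X)$. The form to be estimated is the expectation of
$$
\theta\big(I^{U\setminus X}F\big)+\Big[\theta\big(I^{U\setminus X}\operatorname{Loc}_XK(X)\big)-I_*^U\,\theta Q_X(X)\Big].
\tag{5.9}
$$

We first show that the bracket is $O_U(\tilde g^{3/4}k)$. In case $h$, this holds for each of its terms, by Lemmas 5.1 and 5.2.

In case $\ell$, we have $\phi=0$, and both $\theta V(B\setminus X)$ and $V_*(B\setminus X)$ have size $O_L(\tilde g)$. Interpolating in $t$ with (5.3) shows that $\theta I^{B\setminus X}=1+O_B(\tilde g)$. Also $I_*(B)=1+O_B(\tilde g)$. Finally,
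$$
Q_X(X)-\operatorname{Loc}_XK(X)=\operatorname{Loc}_X\big((I^{-X}-1)K(X)\big)
$$
has size $O_L(\tilde gk)$. So in both cases the bracket contributes $o(1)k\le\gamma(X)k$.

For the first term in (5.9), apply (3.2) to $F$, passing from scale $j$ and parameter $\mathfrak h$ to scale $j+1$ and parameter $2\mathfrak h_+$. The term at zero field is at most $C\gamma(X)k$, by (3.6). The coefficient of the remainder is at most $CL^2L^{-10}\le C\gamma(X)$. By (2.1), (3.5) and (3.1), for every field $\varphi$,
$$
\sup_{0\le t\le1}\|F\|_{T_{t\varphi}(\mathfrak h)}\le Ck\,(1+\|\varphi\|_{\Phi(X^\square,\mathfrak h)})^4\,\mathcal G(X,\varphi).
$$
Fix a block $B_0\subset U$, so that $X^\square\subset B_0^\square$. With (3.3), we conclude that
$$
\|\theta F\|_{\phi,\xi}\le C\gamma(X)k\,\rho_{B_0}^{14}\,\mathcal G(X,\phi+\xi).
$$

For each $B\subset U$, we have $\theta I^{B\setminus X}=e^{-\theta V(B\setminus X)}+O_B(\epsilon^2)$. Thus (5.3) gives $\rho_B^{14}\|\theta I^{B\setminus X}\|_{\phi,\xi}\le Cw(B)$, with $C$ independent of $L$ once $\tilde g$ is small. Multiply these bounds and apply (5.2), with $|X|,|U|\le16$. ∎

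## 6 Completion of the proof of Theorem 2.1

Let $K_+$ be given by (4.5), and let $U$ be connected. Proposition 4.2 gives the algebraic assertions. By Lemma 5.1, the factor $e^{-v(U)}$ has seminorm at most 2, so we omit it.

For a configuration, let $X_1,\dots,X_m$ be the components of $X$, and put
$$
n=m+|Y|,\qquad \Sigma=\sum_{i=1}^ms(X_i).
$$
Call the configuration *principal* if either

- $n=1$ and $\Sigma=0$, or
- $X=\varnothing$, $|Y|=2$, and $S_B=B$ for both blocks of $Y$.

*Proof of (i).* Principal configurations occur only if $U$ is small. Their sum is
$$
\sum_{X\in\mathcal S:\,\overline X=U}\mathbb E\theta\big(I^{U\setminus X}K(X)\big)
+\sum_{B\subset U}I_*^{U\setminus B}\,\mathbb E\,\delta I(B,U)
+1_{|U|=2}\,\mathbb E\prod_{B\subset U}\delta I(B,B).
$$
By (5.6), (5.7) and (4.3), the covariances cancel. Up to $O_L(\epsilon^3+\epsilon k)$, what remains is
$$
\sum_{X\in\mathcal S:\,\overline X=U}\Big[\mathbb E\theta\big(I^{U\setminus X}K(X)\big)-I_*^U\,\mathbb E\theta Q_X(X)\Big].
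$$
There are at most $CL^4$ sets $X$ here, and at most $C$ of them contain $\mathsf a$ or $\mathsf b$. Hence $\sum_X\gamma(X)\le CL^{-1}$. By Lemma 5.4, the principal configurations contribute at most $C_L\epsilon^3+CL^{-1}k$.

For an arbitrary configuration, (2.1), Lemma 5.2 and (3.3) give
$$
\big\|\theta\big(I^{\overline X\setminus X}K(X)\big)\big\|_{\phi,\xi}\le C_L^{|U|}k^m\epsilon^{\alpha\Sigma}\,\mathcal G(\overline X,\phi+\xi).
$$
With (5.5) and (5.2), its contribution to $\|K_+(U)\|_U$ is at most
$$
C_L^{|U|}k^m\epsilon^{\alpha\Sigma}\prod_{B\subset Y}\big(\epsilon^{|S_B|}+k\big).
\tag{6.1}
$$

Suppose the configuration is not principal, and expand the product. A term without a factor $k$ has $X=\varnothing$, and then
$$
\sum_{B\subset Y}|S_B|\ge\max\{3,|U|\}\ge3+s(U).
$$
A term with a factor $k$ is at most $C_L^{|U|}k\epsilon^{n-1+\alpha\Sigma}$, because $k\le\epsilon$. By Lemma A.1, $|U|\le16n+(1-\eta)\Sigma$. Also $n-1+\Sigma\ge1$, so $|U|\le32(n-1+\Sigma)$. Since $16\alpha<1$,
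$$
n-1+\alpha\Sigma-\alpha s(U)\ge(1-16\alpha)(n-1)+\alpha\eta\Sigma\ge c|U|.
$$

There are at most $C_L^{|U|}$ terms in all, and $\epsilon\le C\epsilon_+$. The non-principal configurations therefore contribute at most
$$
C_L^{|U|}\big(\epsilon^{3+s(U)/2}+k\epsilon^{c|U|}\big)\epsilon_+^{\alpha s(U)}
\le\big(C_L\epsilon^3+L^{-1}k\big)\epsilon_+^{\alpha s(U)}
$$
for small $\tilde g$. This proves (2.3). ∎

*Proof of (ii).* Work in case $h$. Divide the seminorm of the integrand of one configuration, including its factors $I_*$, by $\tilde G(\overline X,\phi+\xi)w(U)$. The result is at most a constant times a product of bounded ratios. There is one ratio for each component of $X$, each $\beta\subset\overline X\setminus X$, and each $B\subset U\setminus\overline X$.

For fixed $\xi$, each ratio tends to zero as the maximum of $|\phi|$ over its own set tends to infinity. This follows from $K\in\mathcal W$, Lemma 5.2, and the definition of $O_B$, respectively. These sets cover $U$. Dominated convergence, with the majorant in (5.1), gives (ii). ∎

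*Proof of (iii).* The dependence on $U'$ is in Proposition 4.2. By (1.10), $Q_X$ is holomorphic in $(V,K)$. Hence so are $V_*$, $J$, and the Taylor coefficients of every integrand in (4.5). The integrable majorant of case $h$ is uniform in $(V,K)$, so Fubini's and Morera's theorems apply. This completes the proof of Theorem 2.1, and with it that of Theorem 1.1. ∎

## Appendix A. Polymer geometry

The following is a form of a classical inequality [8, 10]. In [V] it is proved by induction. We use a packing argument.

**Lemma A.1.** *There is $\eta>0$ such that, for $L\ge17$, every connected $X\in\mathcal P$ obeys $s(\overline X)\le(1-\eta)s(X)$.*

*Proof.* A connected set of at most 17 blocks projects onto at most 17 consecutive blocks on each axis. Its closure thus has at most $2^4=16$ blocks. This settles the case of small $X$.

Otherwise, choose a maximal family of disjoint connected 17-block subsets of $X$, with $m$ members. Then $|\overline X|\le|X|-m$. Each block of $X$ lies in some connected 17-block subset of $X$, which meets the family by maximality. Hence $|X|\le17\cdot33^4m$. With $\eta=(17\cdot33^4)^{-1}$, we get $|\overline X|\le(1-\eta)|X|$, and the claim follows. ∎
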